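\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Optimal Moments for the KdV Equation with Steplike Data]{On the Cauchy Problem for the Korteweg--de Vries Equation with Steplike Initial Data: The Optimal Number of Moments and Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for the Korteweg--de Vries equation with steplike data over two finite-gap, or arbitrary smooth bounded, backgrounds, when the perturbation has $n_0\geq 2$ derivatives with $m_0\geq 0$ finite moments. On each half-line we determine exactly which moments of which derivatives remain finite. In particular, no moment is lost if the data are sufficiently smooth.
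\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem for the Korteweg--de Vries (KdV) equation
\beq\label{KdV}
q_t=-q_{xxx}+6qq_x,\qquad q(x,0)=q(x),
\eeq
with real data which approach two possibly different backgrounds $p_\pm$ as $x\to\pm\infty$. By a \emph{background} we mean a smooth real solution $p(x,t)$ of the KdV equation all of whose derivatives are bounded on every strip $\R\times[-T,T]$. The main examples are the quasi-periodic finite-gap solutions \cite{GH}. Put $\jb{x}=(1+x^2)^{1/2}$ and, for real $m\geq0$ and integer $n\geq0$,
\beq
\M_\pm^{m,n}(t)=\int_{\R_\pm}\left|\frac{\pa^n}{\pa x^n}\big(q(x,t)-p_\pm(x,t)\big)\right|\jb{x}^m\,dx .
\eeq
The value is $\infty$ if the derivative is not a locally integrable function. We assume that
\beq\label{hyp}
q\in W^{n_0,1}_{\mathrm{loc}}(\R),\qquad \M_\pm^{m_0,n}(0)<\infty,\quad 0\leq n\leq n_0,
\eeq
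and ask which of the quantities $\M_\pm^{m,n}(t)$ are finite for $t\neq0$. The answer decides whether the solution stays in the classes where scattering theory applies.

For constant backgrounds this problem goes back to Cohen \cite{C} and Kappeler \cite{Kap}, whose results control the decay at one end. Finite-gap backgrounds were treated by inverse scattering in \cite{EGT} for Schwartz-type perturbations, and by Egorova and Teschl \cite{ET} for finitely many moments. The main theorem of \cite{ET} states that $\M^{m,n}_\pm(t)$ is finite for all $t$ if
\beq\label{old}
m_0\geq8,\quad n_0\geq m_0+5,\qquad m=\lfloor m_0/2\rfloor-2,\quad n\leq n_0-m_0-2 .
\eeq
For $p_+=0$ and a negative constant $p_-$, Egorova, Michor, and Teschl \cite{EMT1} improved this to $m_0\geq4$, $n_0\geq m_0+3$, $m=\lfloor m_0/2\rfloor-1$, and $n\leq n_0-m_0$. To our knowledge these are the best two-sided results available. Both lose more than half of the moments, however smooth the data are. In the opposite direction, Rybkin \cite{R} showed that the class of potentials with one finite moment is not invariant.

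Mere existence is known under much weaker hypotheses. Grudsky and Rybkin \cite{GR} construct classical solutions for $t>0$ from essentially semibounded data with $5/2$ moments on the right. Laurens \cite{L1}, \cite{L2} treats $H^{-1}$ perturbations of periodic waves and of steps, and Palacios \cite{P} treats $H^s$ perturbations of bounded functions. Wang \cite{W} recently proved that every smooth function with bounded derivatives is the initial value of a background in the above sense. These theorems do not address the moments $\M^{m,n}_\pm(t)$. For $p_\pm=0$ the relation between decay and regularity in weighted $L^2$ spaces is well understood \cite{Ka}, \cite{ILP}, but the passage from such spaces back to $L^1$ costs half a moment.

\vskip 0.2cm\noindent
{\bf Example.} The following heuristic for $u_t=-u_{xxx}$ suggests what to expect. A bump of width $1/N$ and frequency of order $N$ moves to the left and spreads over a length $N^2$ in unit time. Its $L^2$ norm is conserved, so its $L^1$ norm grows by the factor $N^{3/2}$. If it starts at the origin, its $m$-th moment on the left gains another factor $N^{2m}$. To remain on the right it must start at distance $N^2$, where \eqref{hyp} makes it smaller by the factor $N^{-2m_0}$. This leads to the conditions
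\begin{align}
m\leq m_0,&\qquad n+2m+\tfrac32<n_0,\tag{A}\\
m\leq m_0,&\qquad n+2m+\tfrac32\leq n_0+2m_0.\tag{B}
\end{align}
For $(m_0,n_0)=(8,13)$, the smallest case of \eqref{old}, the result of \cite{ET} gives $m=2$ and $n\leq 3$. Condition (A) allows all integers with $n+2m\leq11$, and (B) allows all integers with $m\leq 8$ and $n+2m\leq27$.
\vskip 0.2cm

We will prove that (A) and (B), endpoints included, are the exact answer for the nonlinear problem. In \cite{ET} the loss of moments is caused by singularities of the scattering data at band edges. We avoid the spectrum altogether and estimate the part of the solution at frequency $N$ in $L^2$ on intervals of length $N^2$, summing over the intervals in $\ell^1$. Norms of this type were introduced by Marzuola, Metcalfe, and Tataru \cite{MMT} and adapted to KdV-type equations by Harrop-Griffiths \cite{HG}. We combine them with weights that depend on frequency and time, and with the smoothing identity of Kato \cite{Ka} and Kruzhkov and Faminskii \cite{KF}. For the converse we test the solution against WKB approximations of squared eigenfunctions.

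To state the results, fix a smooth function $\chi$ with $\chi(x)+\chi(-x)=1$ and $\chi(x)=1$ for $x\geq1$, and set $\Phi=\chi p_++(1-\chi)p_-$. By a \emph{solution} we mean a real distributional solution of \eqref{KdV} such that
\[
q-\Phi\in C(\R;L^2)\cap L^\infty_{\mathrm{loc}}(\R;H^1).
\]
It is \emph{classical} where it has three continuous derivatives in $x$ and one in $t$.

\begin{theorem}\label{main}
Let $p_\pm$ be arbitrary backgrounds, let $m_0\geq0$ be real, and let $n_0\geq2$ be an integer. If $q(x)$ is real and satisfies \eqref{hyp}, then \eqref{KdV} has a unique solution, and the following statements hold.

{\bf(i)} Under condition {\rm(A)}, both $\M_+^{m,n}(t)$ and $\M_-^{m,n}(t)$ are bounded on compact subsets of $\R$.

{\bf(ii)} Under condition {\rm(B)}, $\M_\pm^{m,n}(t)$ is bounded on compact subsets of $\{\pm t>0\}$.

{\bf(iii)} The solution is classical on $\R^2$ if $n_0\geq5$, and for $t\neq0$ if $n_0+2m_0\geq 9/2$. If $m\leq m_0$ and $2m+9/2<n_0$, then
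\[
\int_{\R_\pm}\left|\frac{\pa}{\pa t}\big(q(x,t)-p_\pm(x,t)\big)\right|\jb{x}^m\,dx<\infty,\qquad t\in\R.
\]
\end{theorem}

Condition \eqref{hyp} says that $q-\Phi(\cdot,0)$ belongs to the real Banach space $X$ with norm
\[
\|g\|_X=\sum_{j=0}^{n_0}\int_\R|g^{(j)}(x)|\jb{x}^{m_0}dx .
\]
For generic data, no moment beyond those in (i) and (ii) is finite at any nonzero time.

\begin{theorem}\label{sharp}
Let $p_\pm$, $m_0$, $n_0$ be as in Theorem~\ref{main}. There is a dense $G_\delta$ set $\mathcal G\subset X$ such that, whenever $q-\Phi(\cdot,0)\in\mathcal G$ and $\pm t>0$, we have for all $m$ and $n$
\[
\M_\mp^{m,n}(t)<\infty\iff{\rm(A)},\qquad\qquad \M_\pm^{m,n}(t)<\infty\iff{\rm(B)}.
\]
\end{theorem}

The case $n=0$ of these two theorems gives the following.

\begin{corollary}
Let $m\geq0$ and $n_0\geq2$ be integers. All data satisfying \eqref{hyp} produce solutions whose perturbations have $m$ finite moments on both half-lines at all times if and only if $m_0\geq m$ and $n_0\geq2m+2$.
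\end{corollary}

For instance, one moment and four derivatives keep the first moment finite, whereas three derivatives do not, whatever $m_0$ is. Theorem~\ref{main} also shows that steplike Schwartz-type perturbations of arbitrary backgrounds remain of Schwartz type. With $m_0=3$ and $n_0=5$ it provides the classical solution whose existence is assumed in \cite[Corollary~1.2]{EMT2}.

At the end of Section~\ref{secopt} we show that for $n_0\leq 1$ even $\M_-^{0,0}(t)$ cannot be bounded in terms of the norm of the data. We do not study (ii) for $n_0\leq1$, and we do not claim that the conditions for a classical solution in (iii) are optimal.

\section{The KdV equation with steplike initial data in weighted spaces}

In this section we construct the solution and reduce Theorem~\ref{main} to a single inequality. The symmetry $(x,t)\to(-x,-t)$ interchanges the two half-lines, so it suffices to consider $0\leq t\leq T$ with $T\geq1$ fixed. Constants implied by $\lesssim$ may depend on $T$, on the backgrounds, and on fixed exponents, but never on the frequencies $N,M$.

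The function $v=q-\Phi$ satisfies
\beq\label{veq}
v_t+v_{xxx}=(6\Phi v+3v^2)_x+f,\qquad v(\cdot,0)=v_0,
\eeq
where $f=-\Phi_t-\Phi_{xxx}+6\Phi\Phi_x$ is smooth and vanishes for $|x|\geq1$. Since $v-(q-p_\pm)$ is smooth and vanishes for $\pm x\geq1$, we may estimate the moments of $v$ instead of those of $q-p_\pm$.

Let $\hat g(\xi)=\int\E^{-\I\xi x}g(x)dx$. Fix an even $\varphi\in C_c^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$. The letters $N,M$ range over $\{1,2,4,\dots\}$. Let $P_{\leq N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and set
\[
P_1=P_{\leq1},\qquad P_N=P_{\leq N}-P_{\leq N/2}\quad(N\geq2),\qquad v_N=P_Nv .
\]
Operators $P_{\leq r}$ with $r<1$ are understood to be zero.

\begin{lemma}\label{stab}
Let $v,\tilde v$ be two solutions of \eqref{veq}, suppose $v_x\in L^1(0,T;L^\infty)$, and put $q=\Phi+v$. Then $u=\tilde v-v$ satisfies
\[
\|u(t)\|_2\leq\|u(0)\|_2\exp\Big(3\int_0^t\|q_x(s)\|_\infty ds\Big).
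\]
\end{lemma}

\begin{proof}
We have
\beq\label{ueq}
u_t+u_{xxx}=(6qu+3u^2)_x\in L^\infty(0,T;L^2).
\eeq
Since $\E^{-t\pa_x^3}$ is unitary, $\|u\|_2^2$ is absolutely continuous with derivative $2\int u(6qu+3u^2)_x\,dx=6\int q_xu^2dx$. Now apply Gronwall's inequality.
\end{proof}

The next lemma is essentially known (cf.\ \cite{P}). We include a proof because our backgrounds need not be bounded uniformly in time. It uses the short-time Strichartz argument of Koch and Tzvetkov \cite{KT} and a logarithmic bound in the manner of Brezis and Gallouet \cite{BG}.

\begin{lemma}\label{smooth}
For real $v_0\in H^\infty$, equation \eqref{veq} has a solution $v\in C([0,T];H^\infty)$. For each $s\geq5/4$, the quantity
\[
\sup_{0\leq t\leq T}\|v(t)\|_{H^s}+\int_0^T\|v_x(t)\|_\infty dt
\]
is bounded in terms of $s$, $T$, the backgrounds, and an upper bound for $\|v_0\|_{H^s}$.
\end{lemma}

\begin{proof}
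Let $\mathcal J=(1-\pa_x^2)^{1/2}$. The Kato--Ponce inequality \cite{KP} gives
\[
\|[\mathcal J^s,v]v_x\|_2\lesssim\|v_x\|_\infty\|v\|_{H^s},
\]
and $[\mathcal J^s\pa_x,\Phi]$ is a pseudodifferential operator of order $s$. Hence smooth solutions satisfy
\beq\label{Hs}
\frac{d}{dt}\|v\|_{H^s}\lesssim 1+(1+\|v_x\|_\infty)\|v\|_{H^s}.
\eeq
This bound persists if $-\varepsilon v_{xxxx}$ is added to the right-hand side of \eqref{veq}. The standard regularization argument (cf.\ \cite{BS}, \cite{ILS}) therefore yields a local solution with values in $H^\infty$, which continues as long as $\|v\|_{H^2}$ stays bounded. By \eqref{Hs} it remains to bound $\int\|v_x\|_\infty dt$ on the part of $[0,T]$ where the solution exists. From now on constants may depend on a bound for $\|v_0\|_{H^{5/4}}$.

With $G=-v_{xx}+3v^2+6\Phi v$ we have $v_t=G_x+f$, and therefore
\begin{align*}
\frac{d}{dt}\int v^2dx&=\int(6\Phi_xv^2+2fv)\,dx,\\
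\frac{d}{dt}\int\big(\tfrac12v_x^2+v^3+3\Phi v^2\big)dx&=\int(fG+3\Phi_tv^2)\,dx .
\end{align*}
Both right-hand sides are $O(1+\|v\|_2^2)$. Since $|\int v^3dx|\leq\|v\|_2^{5/2}\|v_x\|_2^{1/2}$, we obtain $\|v\|_{H^1}\lesssim1$.

Let $Y(t)=2+\sup_{[0,t]}\|v\|_{H^{5/4}}$, and let $F$ be the right-hand side of \eqref{veq}. On $[0,t_2]$ we have $\|F\|_2\lesssim1$ and $\|F\|_{H^{1/4}}\lesssim Y(t_2)^2$, so that
\[
N\|v_N\|_2+\|P_NF\|_2\lesssim\varepsilon_N:=\min\big(1,N^{-1/4}Y(t_2)^2\big).
\]
We use the Strichartz estimate $\||\pa_x|^{1/4}\E^{-t\pa_x^3}g\|_{L^4_tL^\infty_x}\lesssim\|g\|_2$ from \cite{KPV}. Together with Duhamel's formula it gives $\|\pa_xv_N\|_{L^4(J;L^\infty)}\lesssim N^{-1/4}\varepsilon_N$ on every interval $J\subset[0,t_2]$ of length at most $1/N$. Adding fourth powers over $O(N)$ such intervals, we get $\|\pa_xv_N\|_{L^4(0,t_2;L^\infty)}\lesssim\varepsilon_N$. As $\sum_N\varepsilon_N\lesssim\log Y(t_2)$, it follows that
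\beq\label{log}
\int_{t_1}^{t_2}\|v_x\|_\infty dt\lesssim(t_2-t_1)^{3/4}\log Y(t_2).
\eeq
Inserting this into \eqref{Hs} shows that
\[
\log Y(t_2)\leq\log Y(t_1)+C+C(t_2-t_1)^{3/4}\log Y(t_2).
\]
The last term can be absorbed on intervals of a fixed small length. Thus $Y\lesssim1$, and \eqref{log} completes the proof.
\end{proof}

Now let $v_0\in X$ and choose $v_0^j\in C_c^\infty$ converging to $v_0$ in $X$. Since $|\hat g(\xi)|\lesssim\jb{\xi}^{-n_0}\|g\|_X$, the space $X$ embeds into $H^s$ for every $s<n_0-1/2$, and this includes $s=5/4$. By the two lemmas, the corresponding solutions $v^j$ converge in $C([0,T];L^2)$ and are bounded in these spaces $H^s$. The limit $v$ is a solution with
\beq\label{reg}
v\in C([0,T];H^s)\quad(s<n_0-\tfrac12),\qquad v_x\in L^1(0,T;L^\infty),
\eeq
the second property being a consequence of Fatou's lemma. By Lemma~\ref{stab} this solution is unique, and the map $v_0\mapsto v$ is continuous from $X$ to $C([0,T];L^2)$.

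Next we introduce the norms
\[
\|g\|_{[N]}=\sum_{k\in\Z}\|g\|_{L^2(kN^2,(k+1)N^2)} .
\]
The partitions are nested, so the Cauchy--Schwarz inequality gives
\beq\label{basic}
\|g\|_2\leq\|g\|_{[N]},\qquad\|g\|_1\leq N\|g\|_{[N]},\qquad\|g\|_{[N]}\leq\max(1,M/N)\|g\|_{[M]}.
\eeq
Call a function $w\geq0$ \emph{$A$-moderate} if $w(x)\leq A\jb{x-y}^Aw(y)$ for all $x,y$. Sums, products, and real powers of positive moderate functions are moderate. Call a kernel $K$ \emph{of type $N$} if $|K(z)|\leq C_LN\jb{Nz}^{-L}$ for every $L$, with $C_L$ independent of $N$.

\begin{lemma}\label{kernel}
If $w$ is $A$-moderate and $K$ is of type $N$, then $h=|K|*|g|$ satisfies
\[
\|wh\|_2\lesssim\|wg\|_2,\qquad\|wh\|_{[N]}\lesssim\|wg\|_{[N]},\qquad\|wh\|_{[N]}\lesssim N^{1/2}\|wg\|_1,
\]
with constants depending only on $A$ and the $C_L$.
\end{lemma}

\begin{proof}
We have $wh\lesssim\tilde K*|wg|$ with $\tilde K(z)=N\jb{Nz}^{-2}$. Moreover $\|\tilde K\|_1\lesssim1$ and $\|\tilde K\|_{[N]}\lesssim N^{1/2}$, and a translation changes $\|\cdot\|_{[N]}$ by a factor of at most two. The claims follow from Minkowski's inequality.
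\end{proof}

For $j\geq 0$ we can write $\pa_x^jv_N=N^jK*v_N$. For $N\geq2$ we can also write $v_N=N^{-j}K*\pa_x^jv_N$ and $P_Ng=N^{-j}K*g^{(j)}$. In each case $K$ is some kernel of type $N$. In particular,
\beq\label{inout}
\|wP_Ng\|_{[N]}\lesssim N^{1/2-j}\big\|w(|g|+|g^{(j)}|)\big\|_1,\qquad
\|w\,\pa_x^nv_N\|_1\lesssim N^{n+1}\|wv_N\|_{[N]}.
\eeq

A family of smooth positive functions $W_N(x,t)$ on $\R\times[0,T]$ is called \emph{$(A,c)$-admissible} if it has the following properties for all $t$.
\begin{itemize}
\item[\bf I.] $W_N$ is $A$-moderate in $x$, $|\pa_x^jW_N|\leq AW_N$ for $j\leq3$, and $W_1(0,t)\leq A$.
\item[\bf II.] $W_{2N}\leq AW_N$, and $W_N/N$ is nondecreasing in $N$.
\item[\bf III.] There are functions $0\leq\gamma_N(x,t)\leq A$, $A$-moderate in $x$, such that
\[
\pa_xW_N\geq(\gamma_N-AN^{-2})W_N,\qquad 0\leq\pa_tW_N\leq cN^2\gamma_NW_N.
\]
\end{itemize}
Given such a family, set
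\[
Z(t)=\sum_N\|W_N(\cdot,t)v_N(\cdot,t)\|_{[N]},\qquad \ell(t)=1+\|v(t)\|_\infty+\|v_x(t)\|_\infty .
\]

\begin{theorem}\label{key}
For every $A\geq1$ there is a number $c(A)\in(0,1]$ with the following property. If $W_N$ is $(A,c)$-admissible with $c\leq c(A)$ and $v$ is a solution from Lemma~\ref{smooth}, then
\beq\label{Zest}
Z(t)\leq C(1+Z(0))\exp\Big(C\int_0^T\ell(s)ds\Big),\qquad0\leq t\leq T,
\eeq
where $C$ depends only on $A$, $T$, and the backgrounds.
\end{theorem}

Let us show that this implies Theorem~\ref{main}. Suppose that a family as in Theorem~\ref{key} satisfies
\beq\label{initial}
\sum_NN^{1/2-n_0}W_N(x,0)\lesssim\jb{x}^{m_0}.
\eeq
Then $Z(0)\lesssim\|v_0\|_X$ by \eqref{inout}. Apply \eqref{Zest} to the approximations $v^j$. Lemma~\ref{smooth} and Fatou's lemma show that $Z$ is bounded on $[0,T]$ for every $v_0\in X$. If moreover
\beq\label{final}
W_N(x,t)\gtrsim N^{n+1}\jb{x}^m\quad\text{for $x$ in an interval $E$},
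\eeq
then, by \eqref{basic}, \eqref{inout}, and Lemma~\ref{kernel}, the series $\sum_N\pa_x^jv_N$ converge absolutely in the relevant norms and
\beq\label{concl}
\int_E|\pa_x^nv(x,t)|\jb{x}^mdx+\|v(t)\|_{H^{n+1}(E)}\lesssim Z(t).
\eeq
So we only have to find suitable weights.

For (i) we take
\[
W_N=N^{n+1}(N^2+\jb{x})^m,\qquad\gamma_N=0 .
\]
Properties {\bf I--III} are immediate, and \eqref{final} holds with $E=\R$. Since $W_N\lesssim N^{n+1+2m}\jb{x}^m$, condition (A) implies \eqref{initial}.

For (ii) let $0<c\leq1$, abbreviate $\tau=cN^2t$, and take
\beq\label{Wright}
W_N=N\Lambda_N^m\big(N^{-2}+\Lambda_N^{-1}\big)^{-n/2},\qquad
\Lambda_N=(x+\jb{x})\frac{\jb{x}+\tau}{\jb{x}} .
\eeq
A direct computation gives
\[
\pa_x\log\Lambda_N=\frac1{\jb{x}}-\frac{x\tau}{\jb{x}^2(\jb{x}+\tau)}\geq\frac{1}{\jb{x}+\tau},\qquad
\pa_t\log\Lambda_N=\frac{cN^2}{\jb{x}+\tau}.
\]
The first three $x$-derivatives of $\log\Lambda_N$ are $O(\jb{x}^{-1})$ uniformly in $\tau\geq0$. Hence $\Lambda_N$ is moderate and {\bf I} holds. Property {\bf II} follows from $\Lambda_N\leq\Lambda_{2N}\leq4\Lambda_N$. Finally,
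\[
\theta_N:=\frac{\pa\log W_N}{\pa\log\Lambda_N}=m+\frac n2\,\frac{N^2}{N^2+\Lambda_N}
\]
is nonnegative, bounded, and moderate, so {\bf III} holds with $\gamma_N=\theta_N/(\jb{x}+\tau)$. The constant $A$ does not depend on $c$, and we may therefore fix $c=c(A)$.

If $x\geq x_0$ and $t\geq t_0>0$, then $\Lambda_N\gtrsim\jb{x}+N^2$ with a constant depending on $x_0$ and $t_0$. This gives \eqref{final} with $E=(x_0,\infty)$. At $t=0$ we have $\Lambda_N\leq2\jb{x}$. Put $\nu=n+\frac32-n_0$ and note that $\nu\neq0$. Splitting the sum at $N^2=\jb{x}$ and using $n_0\geq2$, we find
\[
\sum_NN^{1/2-n_0}W_N(x,0)\lesssim\jb{x}^m\sum_NN^{3/2-n_0}\min(N^2,\jb{x})^{n/2}\lesssim\jb{x}^{m+\max(\nu,0)/2}.
\]
The inequality $m+\max(\nu,0)/2\leq m_0$ is exactly condition (B). Thus \eqref{initial} holds, and (ii) follows.

For (iii), if $n_0\geq5$ then \eqref{reg} holds with some $s>7/2$, so $v$ has three continuous $x$-derivatives. If $n_0+2m_0\geq9/2$, then (B) holds with $(m,n)=(0,3)$, and by \eqref{concl} $v(t)$ is bounded in $H^4(x_0,\infty)$ for $t_0\leq t\leq T$. Interpolation with the continuity in $L^2$ gives the same conclusion for $t>0$. In both cases the equation shows that $v_t$ is continuous. The last claim follows from (i) and
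\[
(q-p_\pm)_t=-(q-p_\pm)_{xxx}+3\big((q+p_\pm)(q-p_\pm)\big)_x,
\]
because $q$ and $q_x$ are bounded when $n_0\geq5$. It remains to prove \eqref{Zest}.

\section{Proof of the main result}

Throughout this section $v\in C([0,T];H^\infty)$, and constants may depend on $A$.

We first arrange that $Z$ is finite. Replace $W_N$ by
\[
W_N^\varepsilon=W_N\jb{\varepsilon x/N^2}^{-A-2},\qquad0<\varepsilon\leq1.
\]
The new factor is moderate and nondecreasing in $N$, it changes by a bounded factor when $N$ is doubled, and its logarithmic derivatives are $O(N^{-2})$. Hence $W_N^\varepsilon$ is $(A',c)$-admissible with the same $\gamma_N$, where $A'$ depends only on $A$. By {\bf I} and {\bf II} we have $W_N\lesssim N^C\jb{x}^A$. Therefore $W_N^\varepsilon\leq C_\varepsilon N^{C'}\jb{x/N^2}^{-2}$, and the sum $Z$ formed with $W_N^\varepsilon$ is bounded on $[0,T]$. If \eqref{Zest} holds for these weights uniformly in $\varepsilon$, it holds for $W_N$ by monotone convergence. So we drop $\varepsilon$ and assume that each $W_N$ is bounded and that $Z$ is bounded.

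Different frequencies are compared by the inequality
\beq\label{compare}
\|W_Ng\|_{[N]}\lesssim\max(1,N/M)^C\,\|W_Mg\|_{[M]},
\eeq
which follows from \eqref{basic} and {\bf II}. Indeed, for $N\leq M$ the loss $M/N$ in \eqref{basic} is compensated by $W_N\leq(N/M)W_M$. For $N>M$ we iterate $W_{2N}\leq AW_N$.

\begin{lemma}\label{para}
Let $a_N=P_{\leq N/8}\,q$. Then
\[
\pa_tv_N+\pa_x^3v_N=6a_N\pa_xv_N+r_N,\qquad\text{where}\quad\sum_N\|W_Nr_N\|_{[N]}\lesssim1+\ell Z .
\]
\end{lemma}

\begin{proof}
For fixed $N$ write
\[
v_<=P_{\leq N/8}v,\quad v_>=v-v_<,\quad\Phi_>=\Phi-P_{\leq N/8}\Phi,\quad\tilde v_N=\sum_{N/4\leq M\leq4N}v_M .
\]
We have $v^2=2v_<v+v_>^2-v_<^2$. The Fourier supports show that $P_N(v_<^2)=0$, $P_N(a_Nv)=P_N(a_N\tilde v_N)$, and $P_N\tilde v_N=v_N$. Applying $P_N$ to \eqref{veq} thus gives the stated equation with
\[
r_N=6[\pa_xP_N,a_N]\tilde v_N+6\pa_xP_N(\Phi_>v)+3\pa_xP_N(v_>^2)+P_Nf .
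\]
We estimate the four terms in turn, using Lemma~\ref{kernel} and \eqref{compare}.

If $K_N$ is the kernel of $P_N$, the commutator has the kernel $K_N'(x-y)(a_N(y)-a_N(x))$. Since $\|\pa_xa_N\|_\infty\lesssim\ell$ and $zK_N'(z)$ is of type $N$, the first term contributes at most a constant times
\[
\ell\sum_N\ \sum_{N/4\leq M\leq4N}\|W_Mv_M\|_{[M]}\lesssim\ell Z.
\]

All derivatives of $\Phi$ are bounded, so $\|\Phi_>\|_\infty\lesssim N^{-L}$ for every $L$. Hence the second term contributes at most a constant times
\[
\sum_NN^{1-L}\sum_M\|W_Nv_M\|_{[N]}\lesssim\sum_NN^{1-L+C}Z\lesssim Z .
\]

In the third term expand $v_>^2=\sum_{M,M'>N/8}v_Mv_{M'}$. By symmetry let $M'\leq M$. If $M'\leq M/64$, then $M>8N$, and the Fourier transform of $v_Mv_{M'}$ is supported in $|\xi|\geq M/4>2N$. Such terms are annihilated by $P_N$. For each $M$ at most six values of $M'$ remain, and for these $\|v_{M'}\|_\infty\lesssim\ell/M$. Since $N<8M$, we obtain
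\[
\|W_N\pa_xP_N(v_Mv_{M'})\|_{[N]}\lesssim\ell\,\frac NM\,\|W_Nv_M\|_{[N]}\lesssim\ell\,\frac NM\,\|W_Mv_M\|_{[M]}.
\]
Summing first over $N<8M$ and then over $M$ gives $O(\ell Z)$.

Finally, $f$ is smooth and supported in $|x|\leq1$, where $W_N\lesssim N^C$. The first inequality in \eqref{inout}, with $j$ large, shows that the fourth term contributes $O(1)$.
\end{proof}

To localize on intervals of length $N^2$ we use the functions $\omega_{N,k}(x)=\jb{x/N^2-k}^{-2}$. On the $j$-th interval $\omega_{N,k}$ is comparable to $\jb{j-k}^{-2}$, and therefore
\beq\label{window}
\|g\|_{[N]}\lesssim\sum_{k\in\Z}\|\omega_{N,k}\,g\|_2\lesssim\|g\|_{[N]}.
\eeq

\begin{lemma}\label{energy}
Let $w=\omega_{N,k}W_N$. If $c$ is sufficiently small in terms of $A$, then
\[
\|wv_N\|_2(t)\leq\|wv_N\|_2(0)+\int_0^t\big(C\ell\,\|wv_N\|_2+\|wr_N\|_2\big)ds,
\]
with $C$ independent of $N$ and $k$.
\end{lemma}

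\begin{proof}
Put $z=v_N$ and $\gamma=\gamma_N$. Lemma~\ref{para} and integration by parts give
\begin{align*}
\frac12\frac{d}{dt}\int w^2z^2dx={}&\int ww_tz^2dx-3\int ww_xz_x^2dx\\
&+\int\Big(\tfrac12(w^2)_{xxx}-3(a_Nw^2)_x\Big)z^2dx+\int w^2zr_N\,dx .
\end{align*}
By {\bf I}, the second line is at most $C\ell\|wz\|_2^2+\|wz\|_2\|wr_N\|_2$. Since $|\pa_x\omega_{N,k}|\leq N^{-2}\omega_{N,k}$, property {\bf III} bounds the right-hand side of the first line by
\beq\label{three}
cN^2\int\gamma w^2z^2dx-3\int\gamma w^2z_x^2dx+CN^{-2}\int w^2z_x^2dx .
\eeq
The weights $w$ and $\gamma^{1/2}w$ are moderate, with constants depending only on $A$. By Lemma~\ref{kernel} the last term in \eqref{three} is $O(\|wz\|_2^2)$. For $N\geq2$ the same lemma gives
\[
N^2\int\gamma w^2z^2dx\leq C_A\int\gamma w^2z_x^2dx .
\]
So the sum of the first two terms in \eqref{three} is nonpositive if $c\leq3/C_A$. For $N=1$ the first term is $O(\|wz\|_2^2)$ because $\gamma\leq A$. Thus
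\[
\frac12\frac{d}{dt}\|wz\|_2^2\leq C\ell\|wz\|_2^2+\|wz\|_2\|wr_N\|_2,
\]
which implies the claim.
\end{proof}

Now sum the inequality of Lemma~\ref{energy} over $k$ and $N$. By \eqref{window} and Lemma~\ref{para},
\[
Z(t)\lesssim Z(0)+\int_0^t\big(1+\ell(s)Z(s)\big)ds .
\]
Since $Z$ is bounded, Gronwall's inequality gives \eqref{Zest}. This completes the proofs of Theorems~\ref{key} and~\ref{main}.

\section{Optimality of the main result}\label{secopt}

We will show that a small concentrated perturbation of a smooth solution disperses as in our example. The perturbation is centered at a point $y\in\R$, and all constants in this section are independent of $y$.

\begin{lemma}\label{osc}
Let $\alpha\in C_c^\infty((1,2))$, and let $b(x,t)$ be real with $|b(x,t)|\leq B(|x-y|+t)$. Set
\[
S=\xi(x-y)+\xi^3t-\frac{2b(x,t)}{\xi},\qquad I(x,t)=\int\E^{\I S}\alpha(\xi/N)\,d\xi .
\]
If $N$ is large in terms of $B$, then for $t\geq0$ and every $L$
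\beq\label{Ibound}
|I(x,t)|\lesssim\begin{cases}N\jb{N^3t}^{-1/2},& N^2t\leq y-x\leq16N^2t,\\
N\jb{N|x-y|+N^3t}^{-L},&\text{otherwise}.\end{cases}
\eeq
In particular, $\|I(t)\|_2\lesssim N^{1/2}$ and $\|I(t)\|_\infty\lesssim(Nt)^{-1/2}$.
\end{lemma}

\begin{proof}
Substitute $\xi=N\eta$ and put $D=N|x-y|+N^3t$. On $1\leq\eta\leq2$, the term $2b/(N\eta)$ and its $\eta$-derivatives are $O(N^{-2}D)$.

In the first region $D\leq17N^3t$, so $\pa_\eta^2S\geq N^3t$ for large $N$. The bound then follows from van der Corput's lemma \cite[Chapter~VIII]{St}. In the second region $|N(x-y)+3N^3t\eta^2|\geq D/5$. Hence $|\pa_\eta S|\geq D/10$, while all higher derivatives are $O(D)$, and repeated integration by parts gives the bound. The $L^2$ estimate holds because the first region has length $15N^2t$.
\end{proof}

From now on fix a nonzero $\alpha\geq0$ as in the lemma, and let
\[
J_N=\{x:\ N^2t/2<y-x<32N^2t\}.
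\]

\begin{lemma}\label{dual}
Let $v$ be the solution of \eqref{veq} with $v_0\in C_c^\infty$. For a real Schwartz function $h$, let $\tilde v$ be the solution with data $v_0+h(\cdot-y)$, and put $u=\tilde v-v$. Then, for $1/T\leq t\leq T$ and large $N$,
\[
\left|\int\hat h(-\xi)\alpha(\xi/N)d\xi\right|\lesssim N^{-n-1/2}\int_{J_N}|\pa_x^nu(x,t)|dx+N^{-1/2}\|h\|_2+N^{1/2}\|h\|_2^2 .
\]
The constant and the threshold for $N$ depend on $v$, $n$, and $T$, but not on $h$.
\end{lemma}

\begin{proof}
The function $q=\Phi+v$ and all its derivatives are bounded on $\R\times[0,T]$. Since $q_t=(3q^2-q_{xx})_x$, we can define $b$ by
\[
b_x=q,\qquad b_t=3q^2-q_{xx},\qquad b(y,0)=0,
\]
and $b$ satisfies the hypothesis of Lemma~\ref{osc}. Write $O_j$ for any finite sum of terms $\beta(x,t)\xi^{-k}$ with $k\geq j$ and $\beta$ bounded. Applying Lemma~\ref{osc} with the amplitudes $\eta^{-k}\alpha(\eta)$, we see that
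\beq\label{Oj}
\Big\|\int\E^{\I S}O_j\,\alpha(\xi/N)d\xi\Big\|_2\lesssim N^{1/2-j},\qquad
\Big\|\int\E^{\I S}O_j\,\alpha(\xi/N)d\xi\Big\|_\infty\lesssim\frac{N^{-j}}{(Nt)^{1/2}} .
\eeq

Let $\mathcal L=\pa_t+\pa_x^3-6q\pa_x$. From $S_x=\xi-2q/\xi$ and $S_t=\xi^3+O_1$ we compute
\begin{align*}
\mathcal L\,\E^{\I S}&=\E^{\I S}\big(\I S_t-\I S_x^3-6\I qS_x-3S_xS_{xx}+\I S_{xxx}\big)=\E^{\I S}(6q_x+O_1),\\
\mathcal L\big(2q\xi^{-2}\E^{\I S}\big)&=\E^{\I S}\big(-6q_x\xi^{-2}S_x^2+O_1\big)=\E^{\I S}(-6q_x+O_1).
\end{align*}
Hence the function
\[
g(x,t)=\int\E^{\I S}\Big(1+\frac{2q}{\xi^2}\Big)\alpha(\xi/N)\,d\xi
\]
satisfies $\|\mathcal Lg\|_2\lesssim N^{-1/2}$ and $\|g_x\|_\infty\lesssim N^{1/2}t^{-1/2}$. By \eqref{Ibound}, $g$ and its derivatives decay rapidly in $x$. Equation \eqref{ueq} yields
\[
\frac{d}{dt}\int ug\,dx=\int\big(u\,\mathcal Lg-3u^2g_x\big)dx .
\]
Since $\|u\|_2\lesssim\|h\|_2$ by Lemma~\ref{stab}, we conclude that
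\beq\label{pair}
\Big|\int u(t)g(t)\,dx-\int u(0)g(0)\,dx\Big|\lesssim N^{-1/2}\|h\|_2+N^{1/2}\|h\|_2^2 .
\eeq

At time zero we compare $g$ with $g_0(x)=\int\E^{\I\xi(x-y)}\alpha(\xi/N)d\xi$, for which
\[
\int u(0)g_0\,dx=\int\hat h(-\xi)\alpha(\xi/N)d\xi .
\]
Write $\E^{-2\I b/\xi}-1=-2\I b\xi^{-1}\int_0^1\E^{-2\I sb/\xi}ds$, and use \eqref{Ibound} with $sb$ in place of $b$. As $|b(x,0)|\lesssim|x-y|$, this part of $g(0)-g_0$ is $O(N^{-1}\jb{N(x-y)}^{-1})$. Together with \eqref{Oj} this gives $\|g(0)-g_0\|_2\lesssim N^{-3/2}$.

At time $t\geq1/T$, choose $\zeta\in C_c^\infty((1/2,32))$ equal to one on $[1,16]$, and put
\[
\Gamma(x)=\zeta\Big(\frac{y-x}{N^2t}\Big)\int\E^{\I S}(-\I\xi)^{-n}\alpha(\xi/N)\,d\xi .
\]
Then $\Gamma$ is supported in $J_N$ and $\|\Gamma\|_\infty\lesssim N^{-n-1/2}$. We have $(-\pa_x)^n\E^{\I S}=\E^{\I S}(-\I\xi)^n(1+O_2)$. All terms containing $1-\zeta$ or a derivative of $\zeta$ lie in the second region of \eqref{Ibound}, so their $L^2$ norms decay faster than any power of $N$. Thus $\|g(t)-(-\pa_x)^n\Gamma\|_2\lesssim N^{-3/2}$, and integration by parts gives
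\[
\Big|\int u(t)g(t)\,dx\Big|\lesssim N^{-n-1/2}\int_{J_N}|\pa_x^nu|\,dx+N^{-3/2}\|h\|_2 .
\]
Inserting the estimates at both times into \eqref{pair} proves the lemma.
\end{proof}

\begin{lemma}\label{inflate}
Let $v_0\in C_c^\infty$ and $R,\varepsilon>0$. Take the sign $-$ if $(m,n)$ violates {\rm(A)}, or the sign $+$ if it violates {\rm(B)}. Then $h$ and $y$ in Lemma~\ref{dual} can be chosen so that $\|h(\cdot-y)\|_X<\varepsilon$ and
\[
\int_{\R_\pm}|\pa_x^nu(x,t)|\jb{x}^mdx>R\qquad\text{for all }t\in[1/T,T].
\]
\end{lemma}

\begin{proof}
For an integer $d\geq2$ define the real Schwartz function $H_d$ by
\[
\hat H_d(\xi)=(\I\xi)^{-n_0}\big(\varphi(2^{-d}\xi)-\varphi(\xi)\big).
\]
The norm $\|H_d^{(n_0)}\|_1$ is bounded independently of $d$. For $0<\delta\leq1$ and a large dyadic number $Q$ set
\[
h(x)=\delta\jb{y}^{-m_0}Q^{1-n_0}H_d(Qx).
\]
Using $\jb{x+y}\leq\sqrt2\jb{x}\jb{y}$, we find
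\[
\|h(\cdot-y)\|_X\lesssim\delta\sum_{j=0}^{n_0}Q^{j-n_0}\int|H_d^{(j)}(x)|\jb{x/Q}^{m_0}dx .
\]
The sum tends to $\|H_d^{(n_0)}\|_1$ as $Q\to\infty$. So we can fix $\delta$, independently of $d$ and $y$, such that $\|h(\cdot-y)\|_X<\varepsilon$ whenever $Q$ is large in terms of $d$.

Let $N=2^iQ$ with $1\leq i\leq d-1$. On $N\leq|\xi|\leq2N$ we have $\hat h(\xi)=\delta\jb{y}^{-m_0}(\I\xi)^{-n_0}$. Hence the left-hand side in Lemma~\ref{dual} equals
\[
\delta\jb{y}^{-m_0}N^{1-n_0}\int\eta^{-n_0}\alpha(\eta)\,d\eta .
\]
Since $\|h\|_2\leq C_d\,\delta\jb{y}^{-m_0}N^{1/2-n_0}$, the two error terms are smaller than this by a factor $C_d'(N^{-1}+N^{1/2-n_0})$. They can be absorbed once $Q$ is large in terms of $d$, and we obtain
\beq\label{lower}
\int_{J_N}|\pa_x^nu(x,t)|\,dx\geq c_0\jb{y}^{-m_0}N^{n+3/2-n_0},\qquad 1/T\leq t\leq T,
\eeq
where $c_0>0$ is independent of $d$, $Q$, and $y$. We distinguish three cases.

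1) $m>m_0$, with either sign. Fix $d=2$, a large $Q$, and $N=2Q$, and let $y\to\pm\infty$. Eventually $J_N\subset\R_\pm$ and $\jb{x}\geq|y|/2$ on $J_N$. By \eqref{lower} the moment grows at least like $|y|^{m-m_0}$.

2) $n+2m+\frac32>n_0+2m_0$, with the sign $+$. Take $d=2$, $N=2Q$, and $y=64TN^2$, so that $J_N\subset(y/2,y)$. By \eqref{lower} the moment is at least a constant times $N^{n+2m+3/2-n_0-2m_0}$, which tends to infinity with $Q$.

3) $n+2m+\frac32\geq n_0$, with the sign $-$. Take $y=0$. Then $J_N\subset\R_-$ and $\jb{x}\geq N^2/(2T)$ on $J_N$, and each point lies in at most three of the intervals $J_N$. Summing \eqref{lower} over $i$ gives
\[
\int_{\R_-}|\pa_x^nu|\jb{x}^mdx\gtrsim\sum_{i=1}^{d-1}(2^iQ)^{n+2m+3/2-n_0}\geq d-1,
\]
with a constant independent of $d$. Now choose first $d$ and then $Q$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The implications from (A) and (B) are contained in Theorem~\ref{main}. For the converse it suffices, by symmetry, to consider $t>0$. Fix a sign and a pair $(m,n)$ as in Lemma~\ref{inflate}. For $g\in L^2$ set
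\[
\mu(g)=\sup\Big\{\int g\,\psi^{(n)}dx:\ \psi\in C_c^\infty(\R_\pm)\text{ real},\ |\psi|\leq\jb{x}^m\Big\},
\]
where the half-lines are taken open. This functional is lower semicontinuous on $L^2$. It equals $\int_{\R_\pm}|g^{(n)}|\jb{x}^mdx$ when $g^{(n)}$ is locally integrable on $\R_\pm$. For integers $T\geq1$ let
\[
\mathcal F_T=\{v_0\in X:\ \mu(v(t))\leq T\text{ for some }t\in[1/T,T]\}.
\]
The set $\mathcal F_T$ is closed, because $[1/T,T]$ is compact and the solution map is continuous from $X$ to $C([0,T];L^2)$.

Let $v_0\in C_c^\infty$. Theorem~\ref{main}(i), applied with larger $m_0$ and $n_0$, shows that $\mu(v(t))$ is bounded on $[0,T]$. By Lemma~\ref{inflate}, every neighborhood of $v_0$ in $X$ therefore contains a point outside $\mathcal F_T$. As $C_c^\infty$ is dense in $X$, the set $\mathcal F_T$ is nowhere dense. If $v_0$ lies in none of the $\mathcal F_T$, then $\M_\pm^{m,n}(t)=\infty$ for all $t>0$.

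For fixed $n$ and a fixed sign, the excluded values of $m$ form an interval, and $\M_\pm^{m,n}$ is nondecreasing in $m$. So it is enough to consider the rational points of this interval, together with its left endpoint if that belongs to it. We thus remove countably many closed nowhere dense sets from $X$, and Baire's theorem completes the proof.
\end{proof}

Finally, the proof of Lemma~\ref{inflate} involves only smooth solutions and uses only $n_0\geq1$. Case 3) with $n_0=1$ and $m=n=0$ shows that, for any $m_0$ and $t>0$, there are Schwartz perturbations of arbitrarily small norm in $X$ for which $\M_-^{0,0}(t)$ is arbitrarily large. The same is then true for the weaker norm with $n_0=0$. Hence no two-sided moment estimate is possible for $n_0<2$.

\end{document}
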